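# The Largest Mutually Uncorrelated Codes of Prescribed GC-Content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Address sequences in DNA storage should not overlap one another and should have a prescribed GC-content. We determine the exact size of the largest mutually uncorrelated (MU) code of length $n$ and GC-content $w$, for every alphabet, every $w$, and every $n$ above an absolute constant. The optimal codes are explicit sets of lattice paths. In the balanced case the answer is a closed expression in Catalan numbers. It shows that the codes of Bilotta, Pergola and Pinzani, which are optimal at all but one of the lengths settled by computer, are optimal at only finitely many lengths. We also determine, up to an additive constant, the optimal redundancy of binary balanced MU codes that correct a fixed number of substitutions or one deletion.

**Index Terms:** DNA storage, mutually uncorrelated codes, non-overlapping codes, balanced codes, constant-weight codes, lattice paths.

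## I. Introduction

A code is *mutually uncorrelated* (MU), or *non-overlapping*, if no codeword begins with a proper suffix of a codeword. Such codes go back to Gilbert [1] and Levenshtein [2]. Yazdi et al. [3] used them as addresses for random access in DNA storage, where the number of G and C letters in an address must also be controlled.

The central question is how large an MU code can be. Without further constraints, Blackburn [4] recently proved the upper bound $(\frac{q-1}{qe}+o(1))q^n/n$, whose constant is best possible. Chee [5] settled the case of fixed $n$ and large $q$.

Less is known under the GC constraint. Levy and Yaakobi [6] proved that a balanced MU code has at most $\frac1n\binom n{n/2}(q/2)^n$ words, and matched this bound up to a constant factor. The Dyck-path codes of Bilotta, Pergola and Pinzani [7] are balanced when $n$ is even, and are larger. Stanovnik, Moškon and Mraz [8] computed the maximum for $q=2$, $n\le16$, and for $q\in\{4,6\}$, $n\le8$. They found the codes of [7] to be optimal in all these cases except $q=2$, $n=14$.

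We solve the problem for all GC-contents and all sufficiently large lengths. Let $m=\gcd(n,w)$, and view a word as a lattice path which ends on a line through the origin. Unless $w/n$ is $1/2$, $1/3$ or $2/3$, the maximum size is
$$\sum_{0\le i<m/2}K_iD_{m-i}+\left\lfloor K_{m/2}^2/4\right\rfloor .$$
Here $K_i$ and $D_i$ count the paths of length $in/m$ that end on the line and stay weakly, respectively strictly, above it in between. The last term is present only for even $m$. The three exceptional ratios have different optimal codes, which we also determine. The main work is the upper bound.

Section II collects definitions and earlier results. Section III gives the construction and the main theorem. Section IV reduces the upper bound to a problem about power series, which is solved for large $m$ in Section V and for bounded $m$ in Section VI. Section VII derives closed formulas, Section VIII treats error correction, and Section IX concludes.

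## II. Definitions, Preliminaries, and Related Work

The alphabet $\Sigma$ has $q_1\ge1$ *heavy* letters and $q_0\ge1$ *light* letters, and $q=q_0+q_1$. For DNA the heavy letters are G and C. The *weight* $\mathrm{wt}(\mathbf u)$ of a word is its number of heavy letters.

**Definition 1.** A code $\mathcal C\subseteq\Sigma^n$ is an *MU code* if no nonempty proper prefix of a codeword is a suffix of the same or another codeword. For $0<w<n$, let $A(n,w)$ be the largest size of an MU code whose words all have weight $w$.

Throughout,
$$m=\gcd(n,w),\qquad b=n/m,\qquad a=w/m .$$
For a power series $F(z)$, we write $F_k$ for the coefficient of $z^k$, with $F_k=0$ when $k$ is not an integer. Inequalities between series are coefficientwise.

We use the following decomposition, due to Fimmel et al. [9] and Stanovnik et al. [10]. A direct proof appears in [4, Section 2].

**Lemma 1.** *Let $\mathcal C\subseteq\Sigma^n$ be an MU code. There are sets $X_i\subseteq\Sigma^i$ for $1\le i\le n$, with $X_1=\Sigma$ and $\mathcal C\subseteq X_n$, and partitions $X_i=\mathcal L_i\sqcup\mathcal R_i$ for $i<n$, such that*
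$$X_i=\bigsqcup_{0<j<i}\mathcal L_j\mathcal R_{i-j}\qquad(2\le i\le n).$$

The *height* of $\mathbf u$ is $b\,\mathrm{wt}(\mathbf u)-a|\mathbf u|$. A word of height zero has length $kb$ for some integer $k$, called its *order*. An *arch* is a nonempty word of height zero whose nonempty proper prefixes have positive height. Let $D_k$ be the number of arches of order $k$.

The next lemma is the classical cycle-lemma identity of Bizley [11] and Spitzer [12]. We include the proof because we apply it to arbitrary sets of words.

**Lemma 2.** *Let $S$ be a finite set of nonempty words. Let $N_{j,k}$ count the sequences of $j$ elements of $S$ with total height zero and total length $kb$. Call such a sequence positive if all its nonempty proper initial segments have positive height, and let $\Pi^S_k$ count the positive sequences of total length $kb$. Then*
$$\sum_{j,k\ge1}\frac{N_{j,k}}{j}z^k=-\log\bigl(1-\Pi^S(z)\bigr).$$

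*Proof.* Suppose the partial heights of a sequence attain their minimum at $i$ of the $j$ cyclic positions. Then exactly $i$ of its $j$ rotations have nonnegative partial heights, and each of these is a product of $i$ positive sequences. Counting in two ways, the sequences with $i$ minima contribute $(\Pi^S)^i/i$ to the left side. ∎

Taking $S=\Sigma$ gives
$$K:=\frac1{1-D}=e^{W},\qquad W_k=\frac1{kb}\binom{kb}{ka}q_1^{ka}q_0^{k(b-a)}\quad(k\ge1),\qquad W_0=0.\tag{1}$$
Thus $K_k$ counts the products of arches of total order $k$.

## III. The Construction and the Main Theorem

**Construction I.** Let $\mathcal S$ be a set of arches of order less than $m$. The code $\mathcal C_1(\mathcal S)$ consists of the words of length $n$ formed by a possibly empty product of arches from $\mathcal S$, followed by one arch outside $\mathcal S$.

The even-length codes of [7] are the binary case with $b=2$ in which $\mathcal S$ is the set of arches of order less than $m/2$.

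**Lemma 3.** *The code $\mathcal C_1(\mathcal S)$ is an MU code of weight $w$. If $L(z)$ counts $\mathcal S$ by order, its size is the coefficient of $z^m$ in $(D-L)/(1-L)$.*

*Proof.* Codewords have height zero, and hence weight $w$. Their prefixes have nonnegative height and their suffixes have nonpositive height. A word that is both a proper prefix and a suffix is therefore a product of arches. As a proper prefix it ends with an arch in $\mathcal S$, and as a suffix it ends with an arch outside $\mathcal S$. This is impossible, because the factorization into arches is unique. Uniqueness also gives the size. ∎

Set
$$s=\begin{cases}3&b=2,\\ 1&b=3,\\ 0&b\ge4,\end{cases}\qquad\qquad h=\frac{m-s}2 .$$
We call $\mathcal C_1(\mathcal S)$ a *threshold code* if $\mathcal S$ contains all arches of order less than $h$ and none of order greater than $h$. When $h$ is an integer, $\mathcal S$ may contain any number of arches of order $h$.

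**Theorem 1.** *There is an absolute constant $n_0$ such that, for all $n\ge n_0$, all $0<w<n$ and all $q_0,q_1\ge1$, the number $A(n,w)$ is the size of the largest threshold code.*

## IV. Reduction to Power Series

### A. Admissible Pairs

**Definition 2.** A pair $(L,R)$ of polynomials with nonnegative integer coefficients and no constant terms is *admissible* if $\deg L<m$, $\deg R\le m$, and
$$(1-L)(1-R)\equiv1-D\pmod{z^{m+1}}.$$
Its *value* is $R_m$. It is *optimal* if no admissible pair has a larger value.

A *threshold pair* is an admissible pair with $L_k=D_k$ for $k<h$ and $L_k=0$ for $k>h$. By Lemma 3, the values of threshold pairs are exactly the sizes of threshold codes.

**Lemma 4.** *Some admissible pair has value at least $A(n,w)$.*

*Proof.* Apply Lemma 1 to a largest code $\mathcal C$ of weight $w$. Put $\mathcal L=\bigcup_{i<n}\mathcal L_i$ and $\mathcal R=X_n\cup\bigcup_{i<n}\mathcal R_i$. For a set $S$, let $f_S=\sum_{\mathbf u\in S}x^{|\mathbf u|}y^{\mathrm{wt}(\mathbf u)}$. Lemma 1 gives
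$$(1-f_{\mathcal L})(1-f_{\mathcal R})\equiv1-f_\Sigma\pmod{x^{n+1}}.$$
Take logarithms and keep only the powers of $z=x^by^a$. By Lemma 2,
$$(1-\Pi^{\mathcal L})(1-\Pi^{\mathcal R})\equiv1-D\pmod{z^{m+1}}.$$
Each codeword is a positive sequence with one term, so $\Pi^{\mathcal R}_m\ge|\mathcal C|$. Truncate both series after degree $m$, and move the degree-$m$ term of the first into the second. ∎

It remains to prove that some threshold pair is optimal.

For $1\le k\le m$, the defining congruence and its logarithm give
$$L_k+R_k=D_k+(LR)_k,\qquad W_k=\sum_{j\ge1}\frac{(L^j+R^j)_k}{j}.\tag{2}$$
In particular, $D_k\le L_k+R_k\le W_k$. Exchanging $L_k$ and $R_k$ for all $k<m$ preserves the value, so **we assume $L_1\ge R_1$ for optimal pairs**. At $k=m$, the second identity reads
$$W_m-R_m=\frac{L_{m/2}^2+R_{m/2}^2}2+\sum_{k<m/2}(L_kL_{m-k}+R_kR_{m-k})+\sum_{j\ge3}\frac{(L^j+R^j)_m}{j}.\tag{3}$$

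### B. Uniform Estimates

Until the end of Section VI we replace $z$ by $z/\gamma$ in every series, where
$$\gamma=\frac{q_1^aq_0^{b-a}b^b}{a^a(b-a)^{b-a}}.$$
This preserves the identities above and all comparisons of values. Integrality now refers to $\gamma^kL_k$ and $\gamma^kR_k$. Put
$$\epsilon=\bigl(2\pi ab(b-a)\bigr)^{-1/2}=O(1/b).$$
The letter $c$ denotes a positive absolute constant that may change between occurrences. The constants in $O(\cdot)$ are absolute unless we say otherwise. The next lemma is proved in the Appendix.

**Lemma 5.** *For $k\ge1$,*
$$c\epsilon k^{-3/2}\le D_k\le W_k\le\epsilon k^{-3/2},\qquad (K^2)_k=O(W_k),$$
*and $D(1)\le\frac12$. Moreover, there is a polynomial $G\ge0$ of degree $s$, with $G(1)\le2$ and $G_s\ge\frac18$, such that*
$$E=1-G/K^2\qquad\text{and}\qquad H=K-2GD$$
*have the following properties.*

1. *$E_k=0$ for $k<s$, $E_s\ge\frac1{32}$, and $E_k\ge D_k/2$ for $k>s$.*
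2. *For $k\ge1$, $E_k=W_k(1+O(1/k))$ and $H_k=O(\epsilon W_k/k)$.*

### C. First Properties of Optimal Pairs

Let $(L^\circ,R^\circ)$ be the admissible pair with $L_k^\circ=D_k$ for $k<m/2$ and $L_k^\circ=0$ for $k>m/2$. If $m$ is even, it splits $D_{m/2}$ as evenly as integrality permits.

**Lemma 6.** *For an optimal pair, let*
$$\Delta=\tfrac12\bigl(L_{m/2}^2+R_{m/2}^2-(L^\circ_{m/2})^2-(R^\circ_{m/2})^2\bigr).$$
*Then $\Delta\ge0$, and*
$$\Delta+\sum_{k<m/2}(L_kL_{m-k}+R_kR_{m-k})+\frac{(L^3+R^3)_m}3\le\sum_{j\ge3}\frac{((L^\circ)^j)_m}{j}=O(\epsilon^3m^{-2}).\tag{4}$$

*Proof.* Integrality and $L_{m/2}+R_{m/2}\ge D_{m/2}$ give $\Delta\ge0$. Since $R^\circ$ has no terms below degree $m/2$, the inequality follows by comparing (3) for the two pairs.

In a composition of $m$ into $j$ parts of size at most $m/2$, the largest part is at least $m/j$ and the second largest is at least $m/(2j)$. Choose the positions of these two parts and sum over all parts other than the largest. This gives
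$$((L^\circ)^j)_m\le j^2\cdot\epsilon(j/m)^{3/2}\cdot O\bigl(\epsilon(j/m)^{1/2}\bigr)\cdot D(1)^{j-2}.$$
Now sum over $j\ge3$, using $D(1)\le\frac12$ and $D(1)=O(\epsilon)$. ∎

**Lemma 7.** *Fix $k\ge1$. As $m\to\infty$, optimal pairs satisfy $R_k=o(\epsilon)$ and $L_{m-k}=o(W_m)$, uniformly in the other parameters.*

*Proof.* We use induction on $k$. By (4), the products $L_1L_{m-1}$, $L_1L_{k-1}L_{m-k}$ and $R_kR_{m-k}$ are all $o(\epsilon^2W_m)$. We have $L_1\ge c\epsilon$, and for $k>1$ the induction hypothesis gives $L_{k-1}\ge c\epsilon$. The first or second product therefore yields $L_{m-k}=o(W_m)$. Hence $R_{m-k}\ge cW_m$, and the third product yields $R_k=o(\epsilon)$. ∎

We compare an optimal pair $(L,R)$ with its *associated threshold pair* $(L^*,R^*)$, specified by $L_h^*=\min\{L_h,D_h\}$. The first identity in (2), together with $L(1)=O(1)$, gives
$$L_h^*\le L_h,\qquad R_h^*\le R_h,\qquad \sum_{k\le h}|L_k-L^*_k|=O\Bigl(\sum_{k<h}R_k\Bigr).\tag{5}$$

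## V. The Upper Bound for Large $m$

We write the value as a constant, plus a small linear term, minus two quadratic terms. We then show that any gain in the linear term is outweighed by the quadratic terms. Blackburn [4] also uses a multiplier in a power series identity, to obtain an asymptotic bound. The multiplier $G$ used here is chosen to make the bound exact.

**Lemma 8.** *For an admissible pair, let $V=1/(1-R)$ and $J=V^2(E-R)$. Then*
$$R_m=(GD^2)_m+\bigl(H(D-L)\bigr)_m-(GL^2)_m-(JR^2)_m.\tag{6}$$

*Proof.* Work modulo $z^{m+1}$ and put $\rho=D-L=(1-L)R$. Since $K(1-L)=V$, we have $K\rho=VR=R+VR^2$, and hence $G\rho^2=(1-E)V^2R^2$. Expanding $L^2=(D-\rho)^2$ gives
$$GD^2+H\rho-GL^2=K\rho-G\rho^2=R+V^2(E-R)R^2 .$$
∎

For the rest of this section, $(L,R)$ is optimal. We take an integer $k_0$ sufficiently large, and then $m$ sufficiently large in terms of $k_0$. Neither $c$ nor the constants in $O(\cdot)$ depend on $k_0$. By Lemma 7,
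$$R_k=o(\epsilon)\quad\text{and}\quad R_{m-k}\ge cW_m\qquad(1\le k\le k_0+s).\tag{7}$$
Since $R_k\le W_k$ for all $k$, both $R(1)$ and $V(1)^2-1$ are $O(k_0^{-1/2})$. Also $V\le K$ through degree $m$, so $(V^2)_k=O(W_k)$ for $1\le k\le m$. Splitting each convolution at $k/2$, we obtain
$$\bigl((V^2-1)R\bigr)_k+(R^2)_k=O(k_0^{-1/2}W_k)\qquad(1\le k\le m).\tag{8}$$

The first few coefficients of $J$ need a small correction. Put
$$\xi=\sum_{k=1}^sR_k,\qquad \widetilde J=J+2\xi(1+z+\dots+z^s).$$

**Lemma 9.** *We have $\widetilde J_k\ge0$ for $k<s$, $\widetilde J_s\ge E_s$, and $\widetilde J_k\ge c\epsilon(k+1)^{-3/2}$ for $s\le k\le m$.*

*Proof.* Since $E\ge0$ and $V^2\ge1+2R$,
$$J\ge E+2RE-V^2R.$$
As $V(1)^2\le2$, this gives $J_k\ge E_k-2\max_{j\le k}R_j$. For $k\le s$ it follows that $\widetilde J_k\ge E_k$. For $s<k\le k_0$, Lemma 5 and (7) give $J_k\ge D_k/4$.

For $k>k_0$, Lemma 5 and (8) give
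$$J_k\ge(W_k-R_k)+2E_sR_{k-s}-O(k_0^{-1/2}W_k).$$
We claim that $W_k-R_k\ge cL_{k-s}$. If $s=0$, this is immediate from (2). If $s>0$, then (2) gives $W_k-R_k\ge L_sL_{k-s}$, and $L_s\ge D_s-R_s\ge c$ because $b\le3$. Since $L_{k-s}+R_{k-s}\ge D_{k-s}\ge cW_k$, we conclude that $J_k\ge cW_k$. ∎

**Proposition 1.** *There is an absolute constant $m_0$ such that a threshold pair is optimal whenever $m\ge m_0$.*

*Proof.* We show that $R_m\le R_m^*$ by subtracting (6) for $(L^*,R^*)$ from (6) for $(L,R)$.

*Part 1: The quadratic terms.* The polynomial $L^*$ has no terms above degree $h$, and $R^*$ has none below it. Since $m=2h+s$, the quadratic terms for the threshold pair are just $G_s(L^*_h)^2$ and $E_s(R_h^*)^2$.

Let $L'$ be the part of $L$ of degree less than $m-k_0$. The remaining coefficients of $L$ contribute
$$-\sum_{k=1}^{k_0}(H+2GL)_k\,L_{m-k}$$
to $(H(D-L))_m-(GL^2)_m$. Here $H+2GL=K-2G(D-L)$. For $1\le k\le k_0$ we have $K_k\ge D_k$ and $(D-L)_k\le R_k=o(\epsilon)$. This contribution is therefore nonpositive, and we discard it.

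Define
$$P=2G_s\sum_{k_0-s<i<h}L_iL_{2h-i}.$$
By (5), $(GL'^2)_m\ge G_s(L_h^*)^2+P$. By (5), (8) and Lemma 9,
$$(JR^2)_m\ge E_s(R_h^*)^2+\sum_{k<h}R_k(\widetilde JR)_{m-k}-O(k_0^{-1/2}W_m\xi).$$
Consequently,
$$R_m-R_m^*\le\bigl(H(L^*-L')\bigr)_m-P-\sum_{k<h}R_k(\widetilde JR)_{m-k}+O(k_0^{-1/2}W_m\xi).\tag{9}$$

*Part 2: The linear term.* By (5) and Lemma 5, the terms of $L^*-L'$ of degree at most $h$ contribute
$$O\Bigl(\frac{\epsilon W_m}m\sum_{k<h}R_k\Bigr).$$
Every other term has degree $2h-i$ with $k_0-s<i<h$. Since $W_i=O(L_i+R_i)$ and $L_{2h-i}=O(W_m)$, its contribution is at most
$$|H_{i+s}|L_{2h-i}=O\Bigl(\frac{L_iL_{2h-i}}{k_0}+\frac{\epsilon W_mR_i}{i}\Bigr).$$
Thus, for an absolute constant $\alpha$ and large $k_0$, (9) gives
$$R_m-R_m^*\le\sum_{1\le k<h}R_k\bigl(\lambda_k-(\widetilde JR)_{m-k}\bigr)-\frac P2,\qquad
\lambda_k=\begin{cases}\alpha k_0^{-1/2}W_m&k\le k_0,\\ \alpha\epsilon W_m/k&k>k_0.\end{cases}\tag{10}$$

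*Part 3: Absorbing the positive terms.* Call an index $1\le k<h$ *deficient* if $(\widetilde JR)_{m-k}<\lambda_k$. If no index is deficient, (10) completes the proof. No $k\le k_0$ is deficient, because (7) gives
$$(\widetilde JR)_{m-k}\ge E_sR_{m-k-s}\ge cW_m.$$

Let $k>k_0$ be the least deficient index. Let $I$ be the set of integers $i$ with $k\le i<\min\{2k,h\}$, and let
$$\delta=|I|=\min\{k,\lceil h-k\rceil\}.$$
Write $i'=2h-i$ and $y_j=R_j/D_j$. For $i\in I$,
$$s\le m-k-i'<s+\delta,\qquad s<m-k-i\le m-2k .$$
We also have $k(m-2k+1)\le6\delta m$. This is clear if $\delta=k$, and otherwise $m-2k+1\le2\delta+4$. Hence Lemmas 5 and 9 give
$$\widetilde J_{m-k-i'}D_{i'}\ge c\epsilon\delta^{-3/2}W_m,\qquad \widetilde J_{m-k-i}D_i\ge c\epsilon\delta^{-3/2}W_m .$$
Since $k$ is deficient, it follows that
$$\sum_{i\in I}(y_i+y_{i'})=O(\delta^{3/2}/k)=O(k_0^{-1/2}\delta),$$
which is at most $\delta/2$.

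Now $L_j\ge D_j\max\{0,1-y_j\}$, so $L_iL_{i'}\ge D_iD_{i'}\max\{0,1-y_i-y_{i'}\}$. Summing over $I$ gives
$$P\ge c\,\delta W_kW_m .$$
On the other hand, the positive terms of the sum in (10) total at most
$$\alpha\epsilon W_m\sum_{k\le i<h}\frac{W_i}{i}=O\Bigl(\frac{\delta W_kW_m}{k}\Bigr)=O(P/k_0).$$
For large $k_0$ this is at most $P/2$. Therefore $R_m\le R_m^*$. ∎

## VI. The Upper Bound for Bounded $m$

If $m$ is bounded and $n$ grows, then $b\to\infty$ and $\epsilon\to0$, so (3) can be minimized one order at a time. In this section $s=0$ and $h=m/2$, and constants may depend on $m$.

**Proposition 2.** *For each $m$ there is a $b_0(m)$ such that a threshold pair is optimal whenever $b\ge b_0(m)$.*

*Proof.* If $m\le2$, every admissible pair is a threshold pair. Let $m\ge3$, and suppose there are counterexamples with $b\to\infty$. Choose an optimal pair for each.

Write $\eta(j)=\log\bigl(j!\,e^j/(j^j\sqrt{2\pi j})\bigr)$ for the Stirling remainder. Along a subsequence, $a'=\min\{a,b-a\}$ is constant or tends to infinity. Then
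$$W_k/\epsilon\to v_k:=k^{-3/2}e^{-\eta(ka')},$$
with $\eta(\infty)=0$. The sequence $v$ is strictly log-convex. Indeed, the second difference of $-\frac32\log k$ at $k\ge2$ exceeds $3/(2k^2)$. By the bounds $\frac1{12j+1}<\eta(j)<\frac1{12j}$ of [13], the second difference of $\eta(ka')$ is at most $1/(8k^2)$.

By (1) and (2), both $D_k$ and $L_k+R_k$ equal $W_k+O(\epsilon^2)$. Passing to a further subsequence, we may assume
$$(L_k-R_k)/\epsilon\to\chi_kv_k,\qquad \chi_k\in[-1,1]\qquad(1\le k<m).$$
For the pair $(L^\circ,R^\circ)$, the corresponding limits are $\chi_k^\circ=\operatorname{sgn}(h-k)$. At $k=h$ this uses the fact that the number of arches of order $h\ge2$ tends to infinity, by (1) and Lemma 5.

*Part 1: Order $\epsilon^2$.* Divide (4) by $\epsilon^2$ and take limits. We obtain $1+\chi_k\chi_{m-k}=0$ for $k<h$, and $\chi_h=0$ if $h$ is an integer. Thus $\chi_k=-\chi_{m-k}\in\{1,-1\}$ for $k<h$. Since $L_1\ge R_1$, we have $\chi_1=1$.

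*Part 2: Order $\epsilon^3$.* Discard the first two terms on the left of (4), divide by $\epsilon^3$, and take limits. This gives $\Phi(\chi)\le\Phi(\chi^\circ)$, where
$$\Phi(\chi)=\sum_{\substack{i,j\ge1\\ i+j<m}}\chi_i\chi_j\,v_iv_jv_{m-i-j}.$$
Use $\chi_{m-j}=-\chi_j$ to eliminate the indices above $h$. Up to a term independent of $\chi$,
$$\Phi(\chi)=-2\sum_{1\le i<j<h}\chi_i\chi_j\,v_i\bigl(v_{j-i}v_{m-j}-v_jv_{m-i-j}\bigr).$$
In each bracket, the two pairs of indices have the same sum, and $j-i<\min\{j,m-i-j\}$. Strict log-convexity makes every bracket positive. Hence $\Phi(\chi)\le\Phi(\chi^\circ)$ forces $\chi=\chi^\circ$.

*Part 3: Exact comparison.* For large $b$ and $k<h$, we now have $L_k\ge c\epsilon$ and $R_{m-k}\ge c\epsilon$. Put $\mu=\sum_{k<h}(R_k+L_{m-k})$. By (5), $|L_k-L_k^*|=O(\mu)$ for all $k$.

Compare the three terms of (3) for $(L,R)$ and $(L^*,R^*)$. The first is no smaller for $(L,R)$, by (5). The second is at least $c\epsilon\mu$ for $(L,R)$, and is zero for the threshold pair. In the third, $R^*$ contributes nothing, and replacing $L^*$ by $L$ makes a change of $O(\epsilon^2\mu)$. Thus
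$$R_m^*-R_m\ge c\epsilon\mu-O(\epsilon^2\mu)\ge0,$$
a contradiction. ∎

*Proof of Theorem 1.* Choose $n_0>\max_{m<m_0}m\,b_0(m)$. If $n\ge n_0$, then Proposition 1 or Proposition 2 shows that a threshold pair is optimal. Lemma 4 gives the upper bound, and Lemma 3 attains it. ∎

## VII. Closed Formulas

We return to the unscaled series of (1).

**Corollary 1.** *For all $n$ above an absolute constant and all $w/n\notin\{\frac13,\frac12,\frac23\}$,*
$$A(n,w)=\sum_{0\le i<m/2}K_iD_{m-i}+\left\lfloor K_{m/2}^2/4\right\rfloor .$$

*Proof.* Here $h=m/2$. For a threshold pair, put $y=D_h-L_h$. The series $1/(1-L)$ agrees with $K$ below degree $h$, and has coefficient $K_h-y$ at degree $h$. By Lemma 3, the size is $\sum_{i<h}K_iD_{m-i}+y(K_h-y)$.

It remains to check that $y=\lfloor K_h/2\rfloor$ is allowed when $m$ is even. Lemma 5 gives $K_h/D_h=2G+O(1/n)$, and the Appendix shows that $G<0.92$ in this case. So $K_h<2D_h$ for large $n$. ∎

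For the balanced case, let $C_j=\frac1{j+1}\binom{2j}j$ be the Catalan numbers.

**Corollary 2.** *Let $\tau=q_0q_1$, and let $m$ exceed an absolute constant. If $m=2p$, then*
$$\frac{A(2m,m)}{\tau^m}=\frac{C_m}2+C_{p-1}(C_p-C_{p-1})+C_{p-2}\bigl(C_{p+1}-2C_p-4C_{p-1}-5C_{p-2}\bigr).$$
*If $m=2p+1$, then*
$$\frac{A(2m,m)}{\tau^m}=\frac{C_m}2+\frac{C_p^2}2+C_{p-1}(C_{p+1}-2C_p-2C_{p-1})+\beta y-14y^2,$$
*where $\beta=C_{p+2}-2C_{p+1}-4C_p-10C_{p-1}$, and $y$ is an integer multiple of $\tau^{1-p}$ nearest to $\beta/28$.*

*Proof.* Replace $z$ by $z/\tau$. Then $D_k=C_{k-1}$, $D=zK$, $D^2=D-z$, and $K^2=1+2z+5z^2+14z^3+\cdots$.

For a threshold pair, let $\rho=D-L$. Then $R\equiv K\rho/(1+K\rho)$. Since $3h>m$,
$$R_m=(K\rho)_m-(K^2\rho^2)_m.$$
Using $2D\rho=D^2+\rho^2-L^2$ and $\deg L^2<m$, we get
$$R_m=\tfrac12C_m+\tfrac12(\rho^2)_{m+1}-(K^2\rho^2)_m .$$
For $m=2p$, substitute $\rho=\sum_{j\ge p-1}C_{j-1}z^j$. For $m=2p+1$, substitute $\rho=yz^{p-1}+\sum_{j\ge p}C_{j-1}z^j$, and maximize over the multiples $y$ of $\tau^{1-p}$ in $[0,C_{p-2}]$. The vertex $\beta/28\sim\frac67C_{p-2}$ of the resulting quadratic lies in this interval. ∎

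**Remark.** In both formulas, the first two terms give the size of the binary code of [7]. Since $C_{j+1}/C_j\to4$, the remaining terms have a positive sum for large $m$, of relative size $\Theta(m^{-3/2})$. Those codes are therefore asymptotically optimal, but exactly optimal at only finitely many even lengths.

Some lower bound on $n$ is necessary in Theorem 1. For $q=2$, $n=16$ and $w=8$, the threshold code has $728$ words, whereas the maximum is $760$ [8].

The cyclic shifts of the words of an MU code are all distinct, so $A(n,w)\le W_m$. By (3) and Lemma 6, the code of the pair $(L^\circ,R^\circ)$ misses this bound by a fraction $O(\epsilon m^{-1/2})=O(n^{-1/2})$. Hence, uniformly in $w$ and in the alphabet,
$$A(n,w)=\bigl(1-O(n^{-1/2})\bigr)\frac1n\binom nw q_1^wq_0^{n-w}.$$
Thus the factor $\frac{q-1}{qe}$ of the unconstrained problem disappears once the GC-content is fixed.

## VIII. Balanced MU Codes That Correct Errors

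In this section $q=2$, the heavy letter is $1$, and $n$ is even. The *redundancy* of a code is $n-\log_2|\mathcal C|$. We use two definitions from [6].

- A *$(d,r)$-MU code* has minimum Hamming distance at least $d$. Any prefix and any suffix of length $i<n$ are at Hamming distance at least $\min\{i,r\}$.
- A *$(d,r)$-EMU code* has minimum insertion/deletion distance at least $d$. Any prefix of length $i$ and any suffix of length $j$ are at insertion/deletion distance at least $\min\{r,i,j,n-i,n-j\}$.

The constructions of [6] treat balance and error correction separately, and spend $(r-1)\log\log n$ bits on separating prefixes from suffixes. For balanced codes, the height provides this separation at constant cost.

**Construction II.** Let $\mathcal C_2(n,r)$ consist of the words
$$1^r\,(1^r0^r)^r\,\mathbf p\,0^r$$
of length $n$ in which $\mathbf p$ is a product of arches, that is, a Dyck word.

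**Theorem 2.** *Fix $t\ge0$ and $r\ge1$. The least redundancy of a balanced $(2t+2,r)$-MU code is $(t+\frac32)\log_2n+O(1)$. The least redundancy of a balanced $(4,r)$-EMU code is $\frac52\log_2n+O(1)$. The constants may depend on $t$ and $r$.*

*Proof. Part 1: Construction.* The code $\mathcal C_2(n,r)$ has $\Theta(2^nn^{-3/2})$ words. A prefix of length $i$ has height at least $\min\{r,i,n-i\}$. A suffix of length $j$ has height at most $-\min\{r,j,n-j\}$. An insertion or deletion changes the height by one, which gives the prefix–suffix condition for EMU codes.

A substitution changes the height by two, which gives the Hamming condition unless $0<n-i<r$. In that case we compare one codeword with another shifted by $n-i$ places. They differ at the last position of each of the first $2r-1$ runs of $(1^r0^r)^r$, and so in at least $r$ places.

Now keep the largest intersection with a coset of a $t$-error-correcting shortened BCH code. There are $O(n^t)$ cosets, and distances between balanced words are even. For one deletion, use instead the $n+1$ Varshamov–Tenengolts classes, each of which corrects a deletion [14].

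*Part 2: Converse.* Zakharov [15] proved the following. If $X,Y\subseteq\Sigma^k$ and no nonempty suffix of a word of $X$ is a prefix of a word of $Y$, then $|X||Y|\le q^{2k}/(ek)$.

Apply this to the suffixes and prefixes of length $k=\lfloor n/3\rfloor$ of an MU code. Only $O(2^{2k}/n)$ prefix–suffix pairs occur. For each pair, the middle parts form a constant-weight code of length $N=n-2k$ with at least the same minimum distance. By complementing, we may assume that its weight $v$ is at least $N/2$.

For substitutions, the sets obtained by changing $t$ ones to zeros are disjoint for different middle parts. Their number is therefore at most
$$\binom N{v-t}\Big/\binom vt=O(2^Nn^{-t-1/2}).$$
For one deletion, only an exponentially small fraction of all words have fewer than $N/4$ runs. Every other middle part has at least $N/4$ subsequences of length $N-1$. These have weight $v$ or $v-1$, and are distinct for different middle parts. So there are $O(2^Nn^{-3/2})$ middle parts. Multiplying by the number of prefix–suffix pairs gives both bounds. ∎

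## IX. Conclusion

We determined the largest MU codes of every prescribed GC-content at all sufficiently large lengths, together with the cost of correcting errors in binary balanced MU codes. Table I summarizes the results.

**Table I. Summary of results**

| Constraint | Result | Stated in |
|---|---|---|
| Any GC-content | Threshold codes have maximum size | Theorem 1 |
| $w/n\notin\{\frac13,\frac12,\frac23\}$ | Size $\sum_{i<m/2}K_iD_{m-i}+\lfloor K_{m/2}^2/4\rfloor$ | Corollary 1 |
| Balanced | Exact size in Catalan numbers | Corollary 2 |
| Binary balanced, $t$ substitutions | Redundancy $(t+\frac32)\log_2n+O(1)$ | Theorem 2 |
| Binary balanced, one deletion | Redundancy $\frac52\log_2n+O(1)$ | Theorem 2 |

We have not computed a value for $n_0$. It would be interesting to know whether Construction I, with a suitable $\mathcal S$, is optimal at every length. Our results also leave open the maximum size when a short interval of weights is allowed.

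## Appendix

*Proof of Lemma 5.* After scaling, Stirling's formula gives
$$W_k=\epsilon k^{-3/2}e^{-\vartheta_k},\qquad \vartheta_k=\eta(ka)+\eta(k(b-a))-\eta(kb)\in\Bigl[0,\frac1{6k}\Bigr].$$

*Part 1: Coefficient estimates.* Let $B=1-\sqrt{1-z}$, so that $B_k=k^{-3/2}/(2\sqrt\pi)+O(k^{-5/2})$. Consider the Banach space of series $f=(\partial f)B+g$, where $\partial f$ is a real number, with norm
$$\|f\|=|\partial f|+\sup_k\,(k+1)^{5/2}|g_k| .$$
Suppose that the coefficients of $g$ and $g'$ are $O((k+1)^{-5/2})$. Splitting the convolutions at $k/2$ shows that the same holds for $gg'$ and for $Bg-g(1)B$. For the latter, we use $|B_{k-j}-B_k|=O(jk^{-5/2})$ for $j\le k/2$, and $\sum_j j|g_j|<\infty$. Also $B^2=2B-z$.

Multiplication is therefore bounded on this space, and
$$\partial(ff')=f(1)\,\partial f'+f'(1)\,\partial f.$$
We have $\|W\|=O(\epsilon)$ and $\partial W=2\sqrt\pi\,\epsilon$. Put $\kappa=K(1)=e^{W(1)}$. For $|j|\le2$, it follows that
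$$\|e^{jW}-1-jW\|=O(\epsilon^2),\qquad \partial e^{jW}=j\kappa^j\,\partial W.\tag{11}$$
In particular, $(K^2)_k=O(W_k)$ and $D_k=W_k(\kappa^{-1}+O(1/k))$.

Inserting one arch after the first letter of another produces an arch. The inserted word can be recovered as the shortest nonempty factor of height zero starting at the second position. Hence $D^2\le D$. This gives
$$D_k\le W_k=\sum_{j\le k}\frac{(D^j)_k}{j}\le kD_k.$$
Together with the preceding estimate, we obtain $D_k\ge cW_k$ for all $k$.

*Part 2: The choice of $G$.* We take the initial part of $K^2$, reducing its last coefficient so that $G(1)=\kappa^2/2$.

- If $b=2$, then $K=1+\frac z4K^2$ and $\kappa=2$. Here $K^2=1+\frac12z+\frac5{16}z^2+\frac7{32}z^3+\cdots$, and we take $G=1+\frac12z+\frac5{16}z^2+\frac3{16}z^3$.
- If $b=3$, then $K$ is the Fuss–Catalan series $K=1+\frac{4z}{27}K^3$, and $\kappa=\frac32$. Here $K^2=1+\frac8{27}z+\cdots$, and we take $G=1+\frac18z$.
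- If $b\ge4$, then $W(1)\le\zeta(\frac32)/\sqrt{24\pi}<0.301$. We take the constant $G=\kappa^2/2$, which lies in $[\frac12,0.92)$.

In all cases $\kappa\le2$, so $D(1)=1-1/\kappa\le\frac12$.

The formula $E=(K^2-G)/K^2$ gives the assertions about $E_k$ for $k\le s$. The formula $E=1-G+G(2D-D^2)$, together with $D^2\le D$, gives $E_k\ge G_0D_k\ge D_k/2$ for $k>s$.

Finally, (11) and $G(1)=\kappa^2/2$ give
$$\partial E=2G(1)\kappa^{-2}\,\partial W=\partial W,\qquad \partial H=\bigl(\kappa-2G(1)/\kappa\bigr)\partial W=0 .$$
If $b\le3$, then $\epsilon\ge c$, and these equalities prove property 2. If $b\ge4$, then (11) also gives $\|E-E_0\|=O(\epsilon)$. It gives $\|H-1\|=O(\epsilon^2)$ as well, because $H=e^W-\kappa^2(1-e^{-W})$ and $\kappa^2=1+O(\epsilon)$. Property 2 follows in this case too. ∎
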